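# Recognizing and Approximating Local Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complexity of local dimension, the variant of poset dimension that charges each element only for the partial linear extensions containing it. Given a poset, can we describe it by partial linear extensions so that no element is used more than $d$ times? We prove that this problem is NP-complete for every fixed $d\ge3$, and for every fixed $d\ge4$ even on posets of height two. It is known to be polynomial for $d\le2$. We also prove that local dimension has no constant-factor approximation unless P = NP, and no $n^{o(1/\log\log n)}$-approximation unless NP has subexponential algorithms.

## 1 Introduction

**Poset Dimension.** Dushnik and Miller [DM41] defined the *dimension* of a poset in 1941 as the least number of linear extensions whose intersection is the poset. Dimension at most two can be tested in polynomial time by transitive orientation [DM41, MS99]. Yannakakis [Y82] proved that testing dimension at most $d$ is NP-complete for each $d\ge3$, and for each $d\ge4$ in height two. Felsner, Mustață and Pergel [FMP17] proved hardness in the remaining case, $d=3$ in height two. Improving on Hegde and Jain [HJ07], Chalermsook, Laekhanukit and Nanongkai [CLN13] ruled out an $n^{1-\varepsilon}$-approximation unless NP = ZPP.

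**Local Dimension.** Ueckerdt [U16] introduced *local dimension* in 2016, following the local covering numbers of graphs [KU16]. Here each linear order may omit elements, and any number of orders may be used. The cost is the largest number of orders containing one element.

Local dimension never exceeds dimension and can be much smaller: the standard examples have unbounded dimension and local dimension at most three. Its relation to dimension and Boolean dimension is studied in [BPS+20, TW17]. In particular, local dimension at most two is equivalent to dimension at most two [TW17]. Local dimension is unbounded on planar posets [BGT20]. Kim et al. [KMM+20] related it to covers by difference graphs and showed that its maximum on $n$ elements is $\Theta(n/\log n)$.

**Complexity of the Local Problem.** To our knowledge, no hardness result for local dimension was known. Goetze and Schwebler [GS26] recently proved NP-completeness for the related problem of locally covering a graph by complete bipartite graphs.

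The reductions from coloring to dimension do not carry over. They represent vertices by disjoint incomparable pairs, where the pairs of adjacent vertices cannot be reversed in the same order. In the local setting, each pair can simply receive its own two-element order, at a cost of one per element.

| Parameter | $d\le2$ | $d=3$ | $d\ge4$ | Constant-factor approximation |
|---|---|---|---|---|
| Dimension | P [DM41, MS99] | NP-complete [Y82] | NP-complete [Y82] | Hard [HJ07, CLN13] |
| Local dimension | P [TW17] | **NP-complete** [Theorem 1] | **NP-complete** [Theorem 1] | **NP-hard** [Theorem 2] |
| Local dimension, height two | P [TW17] | OPEN | **NP-complete** [Theorem 1] | **NP-hard** [Theorem 2] |

*Table 1. Complexity of dimension and local dimension. Bold entries are proved here.*

**Our Results.** We determine the complexity of testing local dimension at most $d$ for every fixed $d$. We place copies of a poset in a grid of constant size, and show that in one copy all elements must use the same $d$ orders. A variant gives height two for $d\ge4$. The height-two case with $d=3$ remains open.

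We then show that for every $c$ there is a constant $k\ge2$ for which it is NP-hard to distinguish local dimension at most $k$ from local dimension greater than $k^c$. This needs a different reduction, whose analysis uses a matrix norm that is submultiplicative under products. Table 1 compares the results with those for dimension.

Section 2 gives the definitions. Section 3 proves NP-completeness, and Section 4 proves hardness of approximation.

## 2 Definitions

All posets are finite and nonempty, and $[N]=\{1,\dots,N\}$. A poset has *height two* if it has no three-element chain. A *realizer* of $P$ is a family of linear extensions with intersection $P$, and $\dim P$ is the least size of a realizer. Equivalently, $\dim P\le d$ if and only if $P$ embeds in $\mathbb Z^d$ with the coordinatewise order [T92].

A *partial linear extension* of $P$ is a linear extension of a subposet. It *reverses* $(x,y)$ if it contains both elements and places $x$ above $y$. A *local realizer* is a family of partial linear extensions such that

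1. whenever $x\le y$, some member contains $x$ and $y$; and
2. every ordered pair of incomparable elements is reversed by some member.

Its *frequency* is the largest number of members containing one element. The *local dimension* $\operatorname{ldim}P$ is the least frequency of a local realizer. Clearly $\operatorname{ldim}P\le\dim P$.

The problem LDIM-$d$ asks whether $\operatorname{ldim}P\le d$. The promise problem Gap-LDIM$(k,k')$ asks us to distinguish $\operatorname{ldim}P\le k$ from $\operatorname{ldim}P>k'$.

## 3 LDIM is NP-Complete

Fix $d\ge3$. We reduce from the problem of deciding whether $\dim P\le d$, which is NP-complete [Y82]. We use two gadgets, the *grid gadget* for general posets and the *split gadget* for height two.

As in earlier lower bounds on local dimension [BPS+20, BGT20], Ramsey theory supplies a region where a local realizer behaves uniformly. A *box* is a product of $d$ two-element sets.

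**Product Ramsey Theorem** [GRS90]. *For all $d,h,t$ there is an $N$ such that every $t$-coloring of the boxes in $[N]^d$ admits $h$-element sets $H_1,\dots,H_d\subseteq[N]$ for which all boxes in $H_1\times\dots\times H_d$ have the same color.*

### 3.1 Gadgets

**Definition 1 (Grid Gadget).** The poset $\Gamma(P)$ has ground set $[N]^d\times P$, where $N$ is fixed in Lemma 2. We put $(z,x)\le(z',y)$ if either $z\ne z'$ and $z\le z'$ coordinatewise, or $z=z'$ and $x\le y$ in $P$.

**Definition 2 (Split Gadget).** The poset $\Sigma(P)$ has two elements $\xi^-,\xi^+$ for each $\xi\in\Gamma(P)$. Its only strict relations are $\xi^-<\eta^+$ for $\xi\le\eta$. Thus it has height two.

The first lemma is an instance of the classical bounds of Hiraguchi and Kimble (see [T92]).

**Lemma 1.** *If $\dim P\le d$, then $\dim\Gamma(P)\le d$ and $\dim\Sigma(P)\le d+1$.*

*Proof.* Let $P_1,\dots,P_d$ realize $P$. Let $R_i$ sort the elements $(z,x)$ first by $z_i$, then lexicographically by $z$, and then by the position of $x$ in $P_i$. The orders $R_1,\dots,R_d$ realize $\Gamma(P)$.

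In each $R_i$, replace every $\xi$ by $\xi^-$ followed by $\xi^+$. These linear extensions of $\Sigma(P)$ reverse every pair $(\xi^-,\eta^+)$ with $\xi\not\le\eta$. Add one order that lists all the $\xi^-$ and then all the $\xi^+$, both in the reverse of $R_1$. Every remaining incomparable pair is now reversed. ∎

For points $z,z'$ that differ in every coordinate, the *sign* of $(z,z')$ is the vector of signs of $z-z'$.

**Lemma 2.** *There is an $N$, depending only on $d$, with the following property. Let $Q$ be a poset with a local realizer of frequency at most $d+1$, and let $\varphi,\psi:[N]^d\to Q$ be maps. Then there is a product $H$ of $d$ six-element subsets of $[N]$ such that the following holds.*

*Suppose $z,z'\in H$ differ in every coordinate and a member $L$ reverses $(\varphi(z),\psi(z'))$. Then $L$ contains $\varphi(H)\cup\psi(H)$, and it reverses $(\varphi(y),\psi(y'))$ for every pair $(y,y')$ in $H$ with the same sign as $(z,z')$.*

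*Proof.* For each $\xi\in Q$, list the members containing $\xi$ as $L(\xi,1),L(\xi,2),\dots$. The *record* of $(z,z')$ is the set of pairs $(s,s')\in[d+1]^2$ such that $L(\varphi(z),s)$ and $L(\psi(z'),s')$ exist, are the same member, and reverse $(\varphi(z),\psi(z'))$.

A box has exactly one ordered pair of opposite corners of each sign. Color the box by the list of their records, indexed by sign. The number of colors depends only on $d$. For large $N$ we therefore obtain a product $H'$ of eight-element sets in which the record of a pair depends only on its sign. Delete the least and greatest value of each factor to obtain $H$.

Let $z,z',L$ be as in the statement. Let $\sigma$ be the sign of $(z,z')$, and write $L=L(\varphi(z),s)=L(\psi(z'),s')$. One corner $w'$ of $H'$ has the property that $(y,w')$ has sign $\sigma$ for all $y\in H$. Hence $L(\varphi(y),s)=L(\psi(w'),s')$ for all $y\in H$. Taking $y=z$ shows that this member is $L$. The opposite corner similarly gives $L(\psi(y'),s')=L$ for all $y'\in H$. Finally, every pair of sign $\sigma$ has $(s,s')$ in its record, which gives the claimed reversals. ∎

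Fix $x_0\in P$, and abbreviate the element $(z,x_0)$ to $z$. After applying Lemma 2, we identify $H$ with $[6]^d$, preserving the order of each factor. We write $\mathbf a=(a,\dots,a)$, and $\langle a,b\rangle_i$ for the point with $a$ in coordinate $i$ and $b$ elsewhere. We call $(z,z')$ an *$i$-pair* if $z_i>z_i'$ and $z_j<z_j'$ for all $j\ne i$. Finally, set
$$e_i=\langle2,5\rangle_i,\qquad \hat x=(\mathbf 3,x)\quad\text{for }x\in P.$$

**Lemma 3.** *If $\operatorname{ldim}\Gamma(P)\le d$, then $\dim P\le d$.*

*Proof.* Take a local realizer of frequency at most $d$, and apply Lemma 2 with $\varphi(z)=\psi(z)=z$. Since $i$-pairs are incomparable, some member $L_i$ contains $H$ and reverses all its $i$-pairs.

Let $a_i=\langle3,1\rangle_i$ and $b_i=\langle2,4\rangle_i$. Then $(a_i,b_i)$ is an $i$-pair, and $a_i<b_j$ for $i\ne j$. If $L_j$ reversed an $i$-pair with $i\ne j$, it would reverse all of them by Lemma 2, and we would have
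$$b_i<a_i<b_j<a_j<b_i\quad\text{in }L_j.\tag{1}$$
Thus $L_j$ reverses no such pair. In particular, $L_1,\dots,L_d$ are distinct, and by the frequency bound no other member contains a point of $H$.

Let $x\in P$. The elements $\hat x$ and $e_i$ are incomparable, so some $L_j$ reverses $(\hat x,e_i)$. If $j\ne i$, then $\hat x<\mathbf4<e_i$ in $L_j$, because $(\mathbf4,e_i)$ is an $i$-pair. This is a contradiction, so $j=i$.

Every $\hat x$ therefore belongs to all of $L_1,\dots,L_d$, and hence to no other member. The restrictions of these $d$ orders to the elements $\hat x$ realize $P$. ∎

**Lemma 4.** *If $\operatorname{ldim}\Sigma(P)\le d+1$, then $\dim P\le d$.*

*Proof.* Take a local realizer of frequency at most $d+1$, and apply Lemma 2 with $\varphi(z)=z^-$ and $\psi(z)=z^+$. We obtain members $L_i$ that contain $z^-$ and $z^+$ for all $z\in H$, and reverse $(z^-,y^+)$ for every $i$-pair $(z,y)$. They are distinct by (1), applied to the elements $a_i^-$ and $b_i^+$.

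We first show that $L_i$ reverses $(\hat x^-,e_i^+)$ for every $x\in P$. For every $j$, including $j=i$, the pair $(\langle6,1\rangle_j,e_i)$ is a $j$-pair. Hence
$$e_i^+<\langle6,1\rangle_j^-<\mathbf6^+\quad\text{in }L_j.$$
A member $M_i$ reversing the incomparable pair $(e_i^+,\mathbf6^+)$ therefore differs from all the $L_j$. So the members containing $e_i^+$ are exactly $L_1,\dots,L_d,M_i$.

One of these members reverses $(\hat x^-,e_i^+)$. It is not $M_i$, since $\hat x^-<\mathbf6^+$ in the poset. It is not $L_j$ with $j\ne i$, since $(\langle5,1\rangle_j,\mathbf4)$ is a $j$-pair and we would have
$$\hat x^-<\mathbf4^+<\langle5,1\rangle_j^-<e_i^+\quad\text{in }L_j.$$
So it is $L_i$, as claimed.

It follows that $\mathbf1^-<e_i^+<\hat x^-$ in $L_i$ for every $i$. A member reversing $(\mathbf1^-,\hat x^-)$ is therefore the only member besides $L_1,\dots,L_d$ that contains $\hat x^-$. It cannot reverse any pair $(\hat x^-,\hat y^+)$, because $\mathbf1^-<\hat y^+$. Consequently, whenever $x\not\le y$ in $P$, some $L_i$ reverses $(\hat x^-,\hat y^+)$.

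Let $p_i(x)$ be the highest position in $L_i$ of an element $\hat u^-$ with $u\le x$. If $x\le y$, then $p_i(x)\le p_i(y)$ for all $i$. If $L_i$ reverses $(\hat x^-,\hat y^+)$, then $p_i(x)>p_i(y)$, because $\hat u^-<\hat y^+$ for all $u\le y$. Thus $(p_1,\dots,p_d)$ embeds $P$ in $\mathbb Z^d$. ∎

### 3.2 Final Reduction

**Theorem 1.** *LDIM-$d$ is NP-complete for every fixed $d\ge3$. For every fixed $d\ge4$, it is NP-complete on posets of height two.*

*Proof.* A local realizer of frequency at most $d$ has total length at most $d|P|$ and can be checked in polynomial time, so the problem is in NP. For $d\ge3$, Lemmas 1, 3 and 4 give
$$\dim P\le d\iff\operatorname{ldim}\Gamma(P)\le d\iff\operatorname{ldim}\Sigma(P)\le d+1.$$
Since $N$ and $d$ are constants, both gadgets have $O(|P|)$ elements and can be built in polynomial time. ∎

## 4 Gap-LDIM

**Theorem 2.** *The following statements hold even for posets of height two.*

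1. *For every positive integer $c$ there is a $k\ge2$ such that Gap-LDIM$(k,k^c)$ is NP-hard. In particular, approximating local dimension within any constant factor is NP-hard.*
2. *Unless $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$, no polynomial-time algorithm approximates the local dimension of $n$-element posets within $n^{o(1/\log\log n)}$.*

We reduce from the following result of Khot [K01]; see also its statement in [MS11]. Here $\chi$ is the chromatic number and $\alpha$ is the independence number.

**Khot's Theorem.** *For every sufficiently large constant $K$ there is a constant $\Delta$ such that, for $n$-vertex graphs $G$ of maximum degree at most $\Delta$, it is NP-hard to distinguish $\chi(G)\le K$ from $\alpha(G)\le n/K^{(\log K)/25}$.*

Our gadget gives each element incomparable pairs in $m$ different directions. A $K$-coloring handles all directions with $K$ orders per element. If $G$ has no large independent set, one order handles only a constant number of directions per element on average. The gadget also has other incomparable pairs, whose cost could hide this gap. As in the work on dimension [CLN13], we use a lexicographic product to make that cost negligible.

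### 4.1 Staircases

A *staircase* on a finite set $X$ is given by a set $A\subseteq X$ of *rows*, a set $B\subseteq X$ of *columns*, and functions $p:A\to\mathbb R$ and $q:B\to\mathbb R$. It consists of the pairs
$$D=\{(u,v)\in A\times B:\ p(u)>q(v)\}.$$
Staircases are also known as Ferrers relations or difference graphs. Every *rectangle* $A\times B$ is a staircase. On a Cartesian product of sets, the product of one staircase with any number of rectangles is a staircase.

A family of staircases has *frequency* at most $t$ if each element is a row of at most $t$ members and a column of at most $t$ members. For $Z\subseteq X\times X$, let $\ell(Z)$ be the least frequency of a family of staircases whose union is the complement of $Z$.

Let $P_Z$ be the height-two poset with elements $a_u,b_u$ for $u\in X$, where $a_u<b_v$ exactly when $(u,v)\in Z$. The next connection is due to Kim et al. [KMM+20].

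**Lemma 5.** $\ell(Z)\le\operatorname{ldim}P_Z\le\ell(Z)+2$.

*Proof.* The pairs $(u,v)$ for which a given partial linear extension reverses $(a_u,b_v)$ form a staircase disjoint from $Z$, with $p$ and $q$ given by positions. This proves the first inequality.

Conversely, take a staircase disjoint from $Z$. Sort its elements $a_u$ and $b_v$ by the values $p(u)$ and $q(v)$, putting $a$-elements first in ties. The result is a partial linear extension reversing all pairs of the staircase. To complete a local realizer, add two linear extensions with all $a$-elements below all $b$-elements, using opposite orders within each level. ∎

A *pattern* is a triple $\Pi=(X,w,Z)$, where $w$ is a nonnegative $X\times X$ matrix that vanishes on $Z$. Define
$$\nu(\Pi)=\max\sum_{(u,v)\in D}w(u,v)f(u)g(v).$$
The maximum ranges over staircases $D$ disjoint from $Z$ and nonnegative vectors $f,g$ of Euclidean norm one.

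**Lemma 6.** *If every row of $w$ has sum $s>0$, then $\ell(Z)\ge s/\nu(\Pi)$.*

*Proof.* By taking $f$ and $g$ proportional to indicator vectors, we see that a staircase disjoint from $Z$ with rows $A$ and columns $B$ has total weight at most
$$\nu(\Pi)\sqrt{|A||B|}\le\nu(\Pi)\frac{|A|+|B|}2.$$
Summing over an optimal family gives $s|X|\le\nu(\Pi)\,\ell(Z)\,|X|$. ∎

The *product* of patterns $\Pi_i=(X_i,w_i,Z_i)$, $i=1,2$, is the pattern $(X_1\times X_2,w_1\otimes w_2,Z)$, where $((u_1,u_2),(v_1,v_2))\in Z$ exactly when

- $(u_1,v_1)\in Z_1$; or
- $w_1(u_1,v_1)>0$ and $(u_2,v_2)\in Z_2$.

Thus, in a power of $\Pi_1$, a pair belongs to $Z$ exactly when it has a coordinate of weight zero and the first such coordinate lies in $Z_1$. The next proof is a slicing argument of the kind used for product bounds in communication complexity [KKN95].

**Lemma 7.** *The product $\Pi$ of $\Pi_1$ and $\Pi_2$ satisfies $\nu(\Pi)\le\nu(\Pi_1)\nu(\Pi_2)$.*

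*Proof.* Let $D$ be a staircase disjoint from $Z$, and let $D_1$ be its projection to $X_1\times X_1$. Then $D_1$ is a staircase, defined by $\max_{u_2}p(u_1,u_2)$ and $\min_{v_2}q(v_1,v_2)$, where the extrema range over rows and columns of $D$. It is disjoint from $Z_1$. If $w_1(u_1,v_1)>0$, the slice of $D$ over $(u_1,v_1)$ is a staircase disjoint from $Z_2$.

Bounding each slice, we obtain for nonnegative unit vectors $f,g$
$$\sum_{(u,v)\in D}(w_1\otimes w_2)(u,v)f(u)g(v)\le\nu(\Pi_2)\sum_{(u_1,v_1)\in D_1}w_1(u_1,v_1)\,\|f(u_1,\cdot)\|\,\|g(v_1,\cdot)\|.$$
The two families of slice norms are unit vectors on $X_1$, so the last sum is at most $\nu(\Pi_1)$. ∎

### 4.2 Gadgets

Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$, and let $m$ be a positive integer.

**Definition 3 (Coordinate Gadget).** Let $X=V\times\{0,1\}$, and call the second component of an element its *side*. A pair $((x,a),(y,b))$ is

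- a *flip* if $a\ne b$;
- a *repeat* if $a=b$ and $x=y$;
- a *conflict* if $a=b$ and $xy\in E$;
- a *miss* otherwise.

**Definition 4 (Block Gadget).** Let $Y=X^m$. For $(u,v)\in Y\times Y$, consider the first coordinate $i$ for which $(u_i,v_i)$ is a conflict or a miss. The pair $(u,v)$ is

- *forbidden* if this coordinate exists and is a conflict;
- *tight* if no such coordinate exists and exactly one coordinate is a flip;
- *free* otherwise.

The next proof starts with the standard distance-two coloring argument for posets of bounded degree (see [FK86]).

**Lemma 8.** *The set of free pairs is the union of a family of staircases of frequency at most $C=2^{m+2}(\Delta^2+1)$.*

*Proof.* Color $V$ with $\Delta^2+1$ colors so that distinct vertices at distance at most two get different colors. Let $y_1,\dots,y_t$ be a color class. The closed neighborhood of a vertex $x$ contains at most one $y_j$. Let $p(x)$ be its index, or $0$ if there is none. The two staircases
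$$\{(x,y_j):p(x)>j\}\qquad\text{and}\qquad\{(x,y_j):p(x)<j\}$$
together contain exactly the pairs $(x,y_j)$ of distinct nonadjacent vertices. Doing this for each color on each side expresses the set of misses as a union of staircases of frequency at most $2(\Delta^2+1)$.

Now fix $i\in[m+1]$ and $J\subseteq[i-1]$. Consider the pairs whose first $i-1$ coordinates are flips on $J$ and repeats elsewhere. They form a union of rectangles of frequency one: there is one rectangle for each choice of the repeated values and of the sides on $J$.

If $i\le m$, combine these rectangles with the staircases for misses in coordinate $i$. If $i=m+1$, keep the rectangles when $|J|\ne1$ and discard them otherwise. The union of the resulting staircases is exactly the set of free pairs. There are fewer than $2^{m+1}$ choices of $(i,J)$, which gives the bound. ∎

**Lemma 9.** *If $\chi(G)\le K$, there is a family of rectangles of frequency at most $K$ that covers every tight pair and no forbidden pair.*

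*Proof.* Let $\gamma:V\to\mathbb Z_K$ be a proper coloring. For $s\in\mathbb Z_K$, define $h_s:Y\to\mathbb Z_K^m$ by applying
$$(x,a)\longmapsto\gamma(x)-as$$
in every coordinate. Take all rectangles $W\times W$, where $W$ is a fiber of some $h_s$. This family has frequency at most $K$.

If $(u,v)$ has a conflict, then $h_s(u)\ne h_s(v)$ for every $s$, so no forbidden pair is covered. If $(u,v)$ is tight and its flip joins $(x,0)$ and $(y,1)$ in either order, then $h_s(u)=h_s(v)$ for $s=\gamma(y)-\gamma(x)$. ∎

Let $F$ be the $X\times X$ matrix with entry $1/n$ on flips and $0$ elsewhere, and let $I$ be the identity matrix. The matrix
$$w=\sum_{i=1}^m I^{\otimes(i-1)}\otimes F\otimes I^{\otimes(m-i)}$$
is positive exactly on the tight pairs, and each of its rows has sum $m$. Let $\Pi=(Y,w,Z)$, where $Z$ is the set of forbidden pairs.

**Lemma 10.** *If $\alpha(G)\le n/m$, then $\nu(\Pi)<6$.*

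*Proof.* Let $\Pi_0=(X,w_0,Z_0)$, where $w_0=I+F/2$ and $Z_0$ is the set of conflicts. We first show that $\nu(\Pi_0)\le1+1/m$.

Let $D$ be a staircase disjoint from $Z_0$, and let $U=\{u:(u,u)\in D\}$. No two elements $u,v\in U$ form a conflict. Otherwise neither $(u,v)$ nor $(v,u)$ would lie in $D$, giving
$$q(u)<p(u)\le q(v)<p(v)\le q(u).$$
Hence $U$ has at most $n/m$ elements on each side.

For a nonnegative unit vector $f$, write $f_U$ for its restriction to $U$, and set
$$s_a(f)=\frac1{\sqrt n}\sum_{x\in V}f(x,a),\qquad T(f)=\|f_U\|^2+\frac{s_0(f)^2+s_1(f)^2}{2}.$$
Split the sum defining $s_a(f)$ into its parts inside and outside $U$. Using $(b+b')^2\le2b^2+2b'^2$ and applying Cauchy–Schwarz to each part gives
$$\frac{s_0(f)^2+s_1(f)^2}{2}\le\frac1m\|f_U\|^2+\|f_{X\setminus U}\|^2.$$
Thus $T(f)\le1+1/m$. For nonnegative unit vectors $f,g$, Cauchy–Schwarz now yields
$$\begin{aligned}\sum_{(u,v)\in D}w_0(u,v)f(u)g(v)&\le\langle f_U,g_U\rangle+\frac{s_0(f)s_1(g)+s_1(f)s_0(g)}2\\&\le\sqrt{T(f)T(g)}\le1+\frac1m.\end{aligned}$$

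The matrix $w_0$ is positive exactly on repeats and flips, so the $m$-th power of $\Pi_0$ is $(Y,w_0^{\otimes m},Z)$. Expanding the tensor power shows that $w\le2w_0^{\otimes m}$ entrywise. By Lemma 7,
$$\nu(\Pi)\le2(1+1/m)^m<6.\qquad∎$$

### 4.3 Final Reduction

For a positive integer $r$, view an element of $Y^r$ as a sequence of $r$ blocks. Let $Z^{(r)}$ consist of the pairs in $Y^r\times Y^r$ whose first non-tight block exists and is forbidden. The reduction outputs $P=P_{Z^{(r)}}$. This poset has height two and $2(2n)^{mr}$ elements, and it can be built in time polynomial in its size.

**Lemma 11.** *Let $K\ge2$. If $\chi(G)\le K$, then $\operatorname{ldim}P\le(C+2)K^r$. If $\alpha(G)\le n/m$, then $\operatorname{ldim}P\ge(m/6)^r$.*

*Proof.* Suppose that $\chi(G)\le K$. For each $j\in[r]$, take all products of

- a rectangle from Lemma 9 in each of the first $j-1$ blocks;
- a staircase from Lemma 8 in block $j$;
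- the rectangle $Y\times Y$ in each later block.

These staircases have frequency at most $CK^{j-1}$. They cover every pair whose first non-tight block is block $j$ and is free. They avoid $Z^{(r)}$, because each of their pairs is free in block $j$ and has no earlier forbidden block.

Add all products of $r$ rectangles from Lemma 9. These avoid $Z^{(r)}$, have frequency at most $K^r$, and cover the pairs that are tight in every block. We have now covered the complement of $Z^{(r)}$, so Lemma 5 gives
$$\operatorname{ldim}P\le2+K^r+C\sum_{j=1}^rK^{j-1}\le(C+2)K^r.$$

Suppose instead that $\alpha(G)\le n/m$. The $r$-th power of $\Pi$ is $(Y^r,w^{\otimes r},Z^{(r)})$. Its row sums are $m^r$, and its value of $\nu$ is at most $6^r$ by Lemmas 7 and 10. Lemmas 5 and 6 give the lower bound. ∎

*Proof of Theorem 2.* Given $c$, choose $K$ large enough that Khot's theorem applies and
$$m:=6K^{c+1}\le K^{(\log K)/25}.$$
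This fixes the constants $\Delta$ and $C$. By Lemma 11, the two cases of Khot's theorem give
$$\operatorname{ldim}P\le(C+2)K^r\qquad\text{and}\qquad\operatorname{ldim}P\ge K^{(c+1)r},\tag{2}$$
respectively.

For the first statement, choose a constant $r$ with $K^r>(C+2)^c$, and let $k=(C+2)K^r$. Then $K^{(c+1)r}>k^c$, and the reduction runs in polynomial time. The ratio $k^{c-1}\ge2^{c-1}$ exceeds any given constant when $c$ is large.

For the second statement, take $c=1$, fix $\varepsilon>0$, and let $r=\lceil n^\varepsilon\rceil$. The ratio between the bounds in (2) is $2^{\Omega(r)}$. Moreover, $\log|P|=\Theta(r\log n)$ and $\log\log|P|=\Theta(\log n)$, so
$$|P|^{o(1/\log\log|P|)}=2^{o(r)}.$$
A polynomial-time algorithm with this approximation ratio would therefore solve Khot's problem, for all large $n$, in time $2^{O(n^\varepsilon\log n)}$. That problem is NP-hard and $\varepsilon$ is arbitrary, so we would have $\mathrm{NP}\subseteq\bigcap_{\varepsilon>0}\mathrm{DTIME}(2^{n^\varepsilon})$. ∎

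## References

[BGT20] B. Bosek, J. Grytczuk, W. T. Trotter. Local dimension is unbounded for planar posets. *Electron. J. Combin.* 27(4), 2020.

[BPS+20] F. Barrera-Cruz, T. Prag, H. C. Smith, L. Taylor, W. T. Trotter. Comparing Dushnik–Miller, Boolean and local dimension. *Order* 37, 2020.

[CLN13] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Graph products revisited: Tight approximation hardness of induced matching, poset dimension and more. *SODA*, 2013.

[DM41] B. Dushnik, E. W. Miller. Partially ordered sets. *Amer. J. Math.* 63, 1941.

[FK86] Z. Füredi, J. Kahn. On the dimensions of ordered sets of bounded degree. *Order* 3, 1986.

[FMP17] S. Felsner, I. Mustață, M. Pergel. The complexity of the partial order dimension problem: Closing the gap. *SIAM J. Discrete Math.* 31, 2017.

[GRS90] R. L. Graham, B. L. Rothschild, J. H. Spencer. *Ramsey Theory*, second edition. Wiley, 1990.

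[GS26] M. Goetze, L. Schwebler. On the computational complexity of local and global covering numbers. arXiv:2607.18833, 2026.

[HJ07] R. Hegde, K. Jain. The hardness of approximating poset dimension. *Electron. Notes Discrete Math.* 29, 2007.

[K01] S. Khot. Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring. *FOCS*, 2001.

[KKN95] M. Karchmer, E. Kushilevitz, N. Nisan. Fractional covers and communication complexity. *SIAM J. Discrete Math.* 8, 1995.

[KMM+20] J. Kim, R. R. Martin, T. Masařík, W. Shull, H. C. Smith, A. Uzzell, Z. Wang. On difference graphs and the local dimension of posets. *European J. Combin.* 86, 2020.

[KU16] K. Knauer, T. Ueckerdt. Three ways to cover a graph. *Discrete Math.* 339, 2016.

[MS99] R. M. McConnell, J. P. Spinrad. Modular decomposition and transitive orientation. *Discrete Math.* 201, 1999.

[MS11] M. Mastrolilli, O. Svensson. Hardness of approximating flow and job shop scheduling problems. *J. ACM* 58(5), 2011.

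[T92] W. T. Trotter. *Combinatorics and Partially Ordered Sets: Dimension Theory*. Johns Hopkins University Press, 1992.

[TW17] W. T. Trotter, B. Walczak. Boolean dimension and local dimension. arXiv:1705.09167, 2017.

[U16] T. Ueckerdt. Local dimension, proposed at the Order and Geometry Workshop, 2016.

[Y82] M. Yannakakis. The complexity of the partial order dimension problem. *SIAM J. Algebraic Discrete Methods* 3, 1982.
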